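# Milnor fibrations of Newton degenerate products: a necessary and sufficient criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eyral and Oka proved that the Milnor fibration of a product $f_1\cdots f_k$ is determined by the Newton boundaries of the factors, provided that every subfamily of factors is a non-degenerate complete intersection. We allow degenerate faces, different Newton boundaries and arbitrary exponents. For this larger class we prove a Kouchnirenko-type inequality for the Euler characteristic of the Milnor fibre. In $n\ne3$ variables, equality holds if and only if the Milnor fibration is isomorphic to the non-degenerate one. The main tool is a Lê–Ramanujam theorem with no restriction on the dimension of the critical locus or on the fundamental group of the Milnor fibre.

## 1. Introduction

### 1.1. Conventions

Let $n\ge2$. The Milnor fibration of a nonzero holomorphic germ $h:(\mathbb C^n,0)\to(\mathbb C,0)$ is the restriction of $h$ to $\{|z|<\varepsilon,\ |h|=\eta\}$, where $0<\eta\ll\varepsilon\ll1$. As in [EO], the ball is open, and an *isomorphism* is a fibre-preserving diffeomorphism. We write $F(h)$ for the fibre and $\chi(h)$ for its Euler characteristic.

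A *Newton polyhedron* is a set $P=\operatorname{conv}(A+\mathbb R^n_+)$ with $\emptyset\neq A\subset\mathbb N^n$. Let $P^{\rm cpt}$ be the union of its compact faces. For $w\in\mathbb N^n$, let $P^w$ be the face on which $\langle w,\cdot\rangle$ is minimal. We write $w>0$ if all $w_i>0$. For $u=\sum u_\alpha z^\alpha$, let $\Gamma_+(u)$ be its Newton polyhedron, and put $u|_\Delta=\sum_{\alpha\in\Delta}u_\alpha z^\alpha$.

Finitely many functions are *transverse* at a point if the differentials of those vanishing there are linearly independent there.

A *tuple* $f=(f_1,\dots,f_k)$ consists of nonzero holomorphic germs vanishing at $0$. We fix positive integers $m_1,\dots,m_k$ and put $f^m=\prod f_j^{m_j}$.

- The tuple is *non-degenerate* if, for every $w>0$, the functions $f_j|_{\Gamma_+(f_j)^w}$ are transverse at every point of $(\mathbb C^*)^n$. This is exactly the hypothesis of [EO].
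- It is an *isolated non-normal crossing* (INNC, cf. [Li]) if the $f_j$ are transverse on a punctured neighbourhood of $0$.

### 1.2. Previous results

Eyral and Oka [EO] proved that if $f,g$ are non-degenerate polynomial tuples with $\Gamma_+(f_j)=\Gamma_+(g_j)$, then $f_1\cdots f_k$ and $g_1\cdots g_k$ have isomorphic Milnor fibrations. They also obtained a uniform stable radius in families. The case $k=1$ is due to Oka [O1]. To my knowledge, [EO] is the best result of this kind for products. Non-degenerate isolated complete intersections are treated in [Ng].

For one isolated singularity, more is known. The Milnor number is at least the Newton number [K]. A family with constant Milnor number has constant Milnor fibration if $n\ne3$ [LR]. Non-degenerate families with varying Newton boundary are treated in [Ab], and the preprint [OA] announces a solution of the $\mu$-constant problem for $n=3$.

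For non-isolated singularities, Massey [Ma] proved that constant Lê numbers, in suitable coordinates, give constant Milnor fibration when the critical locus has dimension at most $n-4$. Fernández de Bobadilla [FB] treats one-dimensional critical loci. A product of two or more factors has a critical locus of dimension at least $n-2$, so for $n\ge4$ neither result applies to it.

### 1.3. New results

Let $\Gamma=(\Gamma_1,\dots,\Gamma_k)$ be Newton polyhedra not containing $0$.

**Definition.** A tuple $f$ is *$\Gamma$-admissible* if $\Gamma_+(f_j)\subset\Gamma_j$ for all $j$, and there are Newton polyhedra $P_j\supset\Gamma_j$ satisfying (a) and (b).

**(a)** At each sufficiently small $p\neq0$, at least one of the following holds.

- (a1) The $f_j$ are transverse at $p$.
- (a2) For every $w\in\mathbb N^n$ with $\{i:w_i>0\}=\{i:p_i=0\}$, the functions $f_j|_{P_j^w}$ are transverse at all $a\in(\mathbb C^*)^n$ such that $a_i=p_i$ whenever $p_i\ne0$.

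**(b)** For every $w>0$, the functions $f_j|_{\Gamma_j^w}$, taken only for those $j$ with $\Gamma_j^w\subset P_j^{\rm cpt}$, are transverse on $(\mathbb C^*)^n$.

The two extreme choices of $P$ explain the definition. Taking $P_j=\Gamma_j$ shows that every non-degenerate tuple with polyhedra $\Gamma$ is admissible (see §5). Taking $P_j=\mathbb R^n_+$ makes (b) empty. Hence every INNC supported in $\Gamma$ is admissible, however degenerate its faces are.

**Theorem 1.** *Let $g$ be non-degenerate, let $\Gamma_j=\Gamma_+(g_j)$, and let $f$ be $\Gamma$-admissible.*

1. *There is a map $F(g^m)\to F(f^m)$ that is bijective on $\pi_i$ for $i\le n-2$, and*
$$(-1)^{n-1}\bigl(\chi(f^m)-\chi(g^m)\bigr)\ge0 .$$
2. *For $n\neq3$, the Milnor fibrations of $f^m$ and $g^m$ are isomorphic if and only if $\chi(f^m)=\chi(g^m)$. For $n=3$, the same holds with "fibre homotopy equivalent" in place of "isomorphic".*
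3. *If $f$ is non-degenerate and $\Gamma_+(f_j)=\Gamma_j$ for all $j$, the Milnor fibrations are isomorphic for every $n$.*

Part (3) contains the Eyral–Oka theorem. The main new content is in (1), (2) and the results below.

**Theorem 2.** *Let $f_t$ be a holomorphic family of tuples with $\Gamma_+(f_{j,t})\subset\Gamma_j$. If $f_0$ is $\Gamma$-admissible, then (1) and (2) hold for $(f,g)=(f_0,f_t)$ and all small $t$.*

*If $f_0$ is non-degenerate with polyhedra $\Gamma$, then for every $n$ and small $t$ the germs $f_t^m$ have a uniform stable radius and isomorphic Milnor fibrations.*

In the first assertion, no member of the family needs to be non-degenerate.

Let $f$ be an INNC and $K\subset\{1,\dots,k\}$ with $1\le|K|\le n$. We write $\mu_K(f)$ for the Milnor number of the isolated complete intersection $\{f_j=0,\ j\in K\}$.

**Corollary 3.** *Let $n\ne3$ and let $f$ be an INNC. Let $g$ be either*

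- *a sufficiently nearby member of a holomorphic family of tuples through $f$, or*
- *a non-degenerate INNC with $\Gamma_+(f_j)\subset\Gamma_+(g_j)$ for all $j$.*

*Then $f^m$ and $g^m$ have isomorphic Milnor fibrations if and only if $\mu_K(f)=\mu_K(g)$ for all $K$.*

These results come from a general theorem.

**Theorem 4.** *Let $G(t,z,c)$ be holomorphic near $0\in\mathbb C\times\mathbb C^n\times\mathbb C^q$, with $q\ge0$. Put $h_t(z)=G(t,z,0)$, and assume $h_t(0)=0$ and $h_0\not\equiv0$. Suppose:*

**(E)** *For some $C>0$ and some integer $\ell\ge1$, near the origin,*
$$|\partial_tG|\le C\bigl(|G|+|z|\,|\partial_zG|+(|z|^{1/\ell}+|c|)\,|\partial_cG|\bigr).$$

**(T)** *For every small $p\ne0$ with $h_0(p)=0$, an inequality $|\partial_cG|\le C_p(|G|+|\partial_zG|)$ holds near $(0,p,0)$.*

*Then, for all small $t$, conclusions (1) and (2) hold with $(h_0,h_t)$ in place of $(f^m,g^m)$. If $q=0$, then for every $n$ and small $t$ the $h_t$ have a uniform stable radius and isomorphic Milnor fibrations.*

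**Corollary 5.** *Let $H:(\mathbb C^q,0)\to(\mathbb C,0)$ be any nonzero germ, and let $\Psi_t:(\mathbb C^n,0)\to(\mathbb C^q,0)$ be a holomorphic family. Suppose that, off the origin, $\Psi_0$ is transverse to a Thom $a_H$-stratification of $H^{-1}(0)$. Then (1) and (2) hold for $H\circ\Psi_0$ and $H\circ\Psi_t$, for small $t$.*

For $n=3$ we do not obtain a diffeomorphism from equality of Euler characteristics. We also do not claim a diffeomorphism in (2) for the fibrations in closed balls.

The proof follows the outline of Lê and Ramanujam [LR]. Their argument uses that Milnor fibres are bouquets of spheres, which fails here. Instead, we compare both fibres with level sets of $G$ by a Lefschetz lemma, and we relate those level sets by a flow. Theorems of Kaplansky and Stallings then handle the fundamental group.

## 2. Boxes and a Lefschetz lemma

In §§2–4, $G$ is as in Theorem 4. Let $B_\varepsilon\subset\mathbb C^n$ be the closed ball and $S_\varepsilon$ its boundary. Write
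$$x=(t,z,c),\qquad b=(t,c),\qquad G_b=G(t,\cdot,c),\qquad x_t=(t,0,0).$$
We identify $\bar z$ with the covector $\sum\bar z_i\,dz_i$. We use three standard facts.

**(S1)** If $G(x^0)=0$, then $|G|\le C\sum_i|x_i-x_i^0|\,|\partial_{x_i}G|$ near $x^0$. This follows from the chain rule and the valuative criterion for integral dependence [LT].

**(S2)** Near $0$, the set $G^{-1}(0)$ has a finite analytic stratification with Thom's property [Hi]: every limit of $[dG]$ at a point of a stratum annihilates the tangent space of that stratum.

**(S3)** For a nonzero germ $h$, every sufficiently small $\varepsilon$ is a *Milnor radius*. For $0<\eta\ll\varepsilon$, it defines the Milnor fibration, and the tube $B_\varepsilon\cap\{|h|\le\eta\}$ is contractible. For two Milnor radii and small $\eta$, the inclusion of the fibres over $\eta$ is a homotopy equivalence. See [Ma].

Applying (S1) at the origin and absorbing the term $|t||\partial_tG|$, we remove $|G|$ from (E):
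$$|\partial_tG|\le C\bigl(|z|\,|\partial_zG|+(|z|^{1/\ell}+|c|)\,|\partial_cG|\bigr).\tag{2.1}$$
Near a point $(0,p,0)$ as in (T), we have $|\partial_bG|\le C(|G|+|\partial_zG|)$. Applying (S1) at that point and absorbing again gives
$$|\partial_bG|\le C|\partial_zG|\quad\text{near }(0,p,0).\tag{2.2}$$

Choose a polydisc $\Omega$ about $0$ on which (2.1) and (S2) hold, $dG\neq0$ off $G^{-1}(0)$, and no $h_t$ vanishes identically. Let $\Lambda\subset\Omega\times\mathbb P^{n+q}$ be the closure of the graph of $[dG]$ over $\{G\ne0\}$. This is an analytic set. Write its points as $(x,[\omega_t:\omega_z:\omega_c])$.

Let $\Sigma\subset\Omega$ be the projection of $\Lambda\cap\{G=0,\ \omega_z=0\}$. It is analytic by the proper mapping theorem. By (2.2), $\Sigma\cap\{b=0\}\subset\{0\}$ near the origin. By semicontinuity of fibre dimension, we may shrink $\Omega$ so that all fibres of $b:\Sigma\to\mathbb C^{1+q}$ are discrete.

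A *box at $x_t$* is a set $N=\{|z|\le\varepsilon,\ b\in D\}\subset\Omega$, where $D$ is an open ball centred at $(t,0)$ and $\varepsilon$ is a Milnor radius of $h_t$, such that for some $\delta>0$
$$\partial_zG\notin\mathbb C\bar z\quad\text{whenever } |z|=\varepsilon,\ b\in D,\ 0<|G|\le\delta.\tag{2.3}$$
Condition (2.3) says that $G_b|_{S_\varepsilon}$ is a submersion at these points.

**Lemma 6.** *Every neighbourhood of $x_t\in\Omega$ contains a box at $x_t$.*

(For related transversality criteria, see [Ho, JST].)

*Proof.* Put $b_0=(t,0)$. Stratify $G^{-1}(0)\cap\{b=b_0\}$ near $x_t$ by finitely many analytic strata, each contained in a stratum from (S2). For all small $\varepsilon$, the sphere $S_\varepsilon\times\{b_0\}$ misses $\Sigma$ and is transverse in $\mathbb C^n$ to these strata.

Suppose (2.3) fails for all $D$ and $\delta$. Passing to a limit gives $(x,[\omega])\in\Lambda$ with $b=b_0$, $|z|=\varepsilon$, $G(x)=0$ and $\omega_z\in\mathbb C\bar z$. Since $x\notin\Sigma$, we have $\omega_z\ne0$. By (S2), $\bar z$ annihilates the tangent space of the stratum through $x$. This contradicts transversality. ∎

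Call a map a *low equivalence* if it is bijective on $\pi_i$ for $0\le i\le n-2$ and all base points. The next proof adapts the method of Andreotti–Frankel and Bott [AF, Bo].

**Lemma 7.** *Let $N$ be a box, let $0<\eta\le\delta$, and put $X=N\cap\{G=\eta\}$. Suppose $b_1\in D$ and $\eta$ is a regular value of $G_{b_1}$ on $B_\varepsilon$. Then the inclusion of $X_{b_1}=X\cap\{b=b_1\}$ in $X$ is a low equivalence.*

*Proof.* The space $X$ is a complex manifold with boundary, of complex dimension $n+q$. Let $u$ be the projection $X\to D$ followed by a biholomorphism from $D$ to the unit ball that sends $b_1$ to $0$. The map $u$ is proper, and $u|_{\partial X}$ is a submersion by (2.3). By Ehresmann's theorem, $\{|u|\le r\}$ deformation retracts onto $X_{b_1}$ for small $r>0$.

Let $r'\in(r,1)$ be a regular value of $|u|$. On the compact set $M=\{r\le|u|\le r'\}$, consider $\varphi=\log|u|^2$. Its critical set is compact and lies in the interior of $M$. Its restriction to $M\cap\partial X$ has no critical points. Its Levi form is the pullback of the Fubini–Study form under $[u]:M\to\mathbb P^q$. So at every point the Levi form vanishes on a complex subspace of dimension at least $n$.

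Choose a cutoff $\beta$ supported in the interior of $M$ and equal to $1$ near the critical set. For small $\kappa>0$, the critical points of $\varphi-\kappa\beta|x|^2$ lie in the interior of $\{\beta=1\}$. There the Levi form is negative definite on a complex $n$-plane. This property persists under a sufficiently $C^2$-small perturbation, supported in the interior, to a Morse function $\psi$.

Let $V$ be such an $n$-plane at a critical point of $\psi$. The Hessian $\mathcal H$ satisfies $\mathcal H(v)+\mathcal H(iv)<0$ for $0\ne v\in V$. A real subspace $L\subset V$ on which $\mathcal H\ge0$ therefore satisfies $L\cap iL=0$, so $\dim_{\mathbb R}L\le n$. Hence the Morse index is at least $n$.

Using a gradient-like field tangent to $\partial X$, we see that $\{|u|\le r'\}$ is obtained, up to homotopy, from $\{|u|\le r\}$ by attaching cells of dimension at least $n$. Letting $r'\to1$ shows that $(X,X_{b_1})$ is $(n-1)$-connected. ∎

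## 3. A topological lemma

We use two classical theorems.

- **Kaplansky** (see [Mo]). For any group $\pi$ and square matrices $A,B$ over $\mathbb C[\pi]$, $AB=1$ implies $BA=1$.
- **Stallings** [St]. If $(W;M_0,M_1)$ is a compact smooth h-cobordism of dimension at least $6$, then $W\setminus M_1$ is diffeomorphic to $M_0\times[0,\infty)$. No condition on Whitehead torsion is needed.

**Lemma 8.** *Let $F'\subset\operatorname{int}F$ be compact oriented smooth manifolds of dimension $2d\ge2$. Suppose that $F'$ is built from handles of index at most $d$, and that $F$ is obtained from $F'$ by attaching such handles. Suppose that $F'\to F$ is bijective on $\pi_i$ for $i<d$. Then*
$$(-1)^d\bigl(\chi(F)-\chi(F')\bigr)\ge0.$$
*If equality holds, $F'\to F$ is a homotopy equivalence. If moreover $d\ne2$, then for every diffeomorphism $\phi$ of $F$ preserving $F'$, the mapping tori of $\phi|_{\operatorname{int}F}$ and $\phi|_{\operatorname{int}F'}$ are isomorphic smooth bundles over the circle.*

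*Proof.* Put $W=F\setminus\operatorname{int}F'$.

*The case $d=1$.* Every component of $W$ meets $\partial F'$, by the hypothesis on $\pi_0$. It also meets $\partial F$, since there are no $2$-handles. Hence $\chi(F)-\chi(F')=\chi(W)\le0$, with equality exactly when $W\cong\partial F'\times[0,1]$.

*The case $d\ge2$.* We argue on each component of $F$ and the component of $F'$ inside it. Let $\pi$ be their common fundamental group, and put $R=\mathbb Z[\pi]$. The handles give a complex $C_d\to\dots\to C_0$ of finitely generated free $R$-modules, which computes the homology of the pair of universal covers.

The pair is $(d-1)$-connected, so the only possible homology is a module $A$ in degree $d$. The exact sequence $0\to A\to C_d\to\dots\to C_0\to0$ splits. Thus
$$A\oplus R^{r}\cong R^{r'},\qquad r'-r=(-1)^d\bigl(\chi(F)-\chi(F')\bigr).$$
Tensoring over $R$ with $\mathbb Q$ gives $r'\ge r$. If $r'=r$, then $A$ is the kernel of a split surjective endomorphism of $R^r$, so $A=0$ by Kaplansky's theorem. Then $F'\to F$ is a homotopy equivalence by Whitehead's theorem.

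Assume equality and $d\ge3$. The dual handles have index at least $3$. Hence $\partial F'\to F'$, $W\to F$ and $\partial F\to F$ are bijective on $\pi_0$ and $\pi_1$. So are the two inclusions $\partial F'\to W$ and $\partial F\to W$.

Excision gives $H_*(W,\partial F';R)=H_*(F,F';R)=0$. Poincaré–Lefschetz duality then gives $H_*(W,\partial F;R)=0$. Thus $W$ is an h-cobordism, and Stallings' theorem applies.

*Mapping tori.* In the equality case with $d\ne2$, we have shown that
$$\operatorname{int}F=F'\cup\bigl(\partial F'\times[0,\infty)\bigr).$$
Extend the product coordinates $(y,r)$ slightly into $F'$. By uniqueness of tubular neighbourhoods, we may isotope $\phi$, preserving $F'$, so that $\phi(y,r)=(\phi(y),r)$ for $|r|\le a$, for some $a>0$.

For $0<s\le1$ put $\sigma_s(y,r)=(y,sr)$. Define $\phi_s$ to be $\phi$ on $F'$ and $\sigma_s^{-1}\phi\,\sigma_s$ on $\{r\ge0\}$. Then $\phi_s(y,r)=(\phi(y),r)$ for $-a\le r\le a/s$. So this family extends smoothly to $s=0$. It is an isotopy from $\phi|_{\operatorname{int}F}$ to a diffeomorphism $\phi_0$ that is a product on $\{r\ge-a\}$.

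A diffeomorphism $[-a,\infty)\to[-a,0)$ equal to the identity near $-a$ now conjugates $\phi_0$ to $\phi|_{\operatorname{int}F'}$. ∎

## 4. Proof of Theorem 4

### Step 1. The fibration in a fixed ball

Fix a box $N$ at $x_0$, of radius $\varepsilon$. Take $\delta$ in (2.3) so small that $B_\varepsilon\cap\{|h_0|\le\delta\}$ is a contractible Milnor tube for $h_0$.

For $b$ close to $0$, the function $G_b$ has no critical value of modulus $\delta$ on $B_\varepsilon$. Ehresmann's theorem, for manifolds with corners, gives two facts:

- The tube $B_\varepsilon\cap\{|G_b|\le\delta\}$ is contractible.
- The fibration of $G_b|_{B_\varepsilon}$ over the circle of radius $\delta$ is isomorphic to that of $h_0$.

The function $G_b$ has finitely many critical values on $B_\varepsilon$. Over a value $v$ with $0<|v|\le\delta$, its critical set is a compact analytic subset of the open ball by (2.3), hence finite. Away from these values, $G_b|_{B_\varepsilon}$ is a bundle over the punctured disc. Its regular fibres there are thus diffeomorphic to the closed Milnor fibre of $h_0$.

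Fix $\tau\in\mathbb C$ so small that all this applies to $b=(\tau,0)$.

### Step 2. A flow preserving $G$

We use a Kuo-type vector field. Put
$$\rho=(|z|^2+|c|^{2\ell})^{1/(2\ell)},\qquad Q=\rho^{2\ell}|\partial_zG|^2+\rho^2|\partial_cG|^2 .$$
By (2.1), $|\partial_tG|\le CQ^{1/2}$. On $\{G\ne0\}$ we have $\rho>0$ and $dG\neq0$, and hence $Q>0$. Define there
$$\xi=-\frac{\rho^{2\ell}\,\partial_tG}{Q}\,\overline{\partial_zG},\qquad \zeta=-\frac{\rho^{2}\,\partial_tG}{Q}\,\overline{\partial_cG}.$$
These are smooth, with $|\xi|\le C\rho^\ell$ and $|\zeta|\le C\rho$.

The flow of $(\dot t,\dot z,\dot c)=\tau\,(1,\xi,\zeta)$ preserves $G$. Since $|z|\le\rho^\ell$ and $|c|\le\rho$, it satisfies $|\tfrac{d}{ds}\rho^{2\ell}|\le C'\rho^{2\ell}$. So $\rho$ changes by a bounded factor in unit time.

A trajectory starting near $x_0$ therefore stays close to the segment from $x_0$ to $x_\tau$, in a compact part of a nonzero level set of $G$. In particular it exists up to time $1$. The same holds backwards from $x_\tau$. The time-one map $\Phi$, defined off $G^{-1}(0)$, satisfies
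$$\Phi(x)\to x_\tau\ \text{ as } x\to x_0,\qquad \Phi^{-1}(x)\to x_0\ \text{ as } x\to x_\tau.$$

### Step 3. Comparing the fibres

By Lemma 6 we can choose, in the order $N_4,N_3,N_2,N_1$, boxes $N_2\subset N_4\subset N$ at $x_\tau$ and $N_1\subset N_3\subset N$ at $x_0$ such that, off $G^{-1}(0)$,
$$\Phi(N_3)\subset N_4,\qquad\Phi^{-1}(N_2)\subset N_3,\qquad\Phi(N_1)\subset N_2 .$$
We also require that trajectories from $N_3$ stay in $N$ up to time $1$, and that $N_4$ has radius $\varepsilon'<\varepsilon$.

For sufficiently small $\eta>0$, put $X_i=N_i\cap\{G=\eta\}$ and $X=N\cap\{G=\eta\}$. By Lemma 7 and (S3), the inclusions $X_1\subset X_3\subset X$ and $X_2\subset X_4$ are low equivalences. In the sequence
$$X_1\xrightarrow{\ \Phi\ }X_2\xrightarrow{\ \Phi^{-1}\ }X_3\xrightarrow{\ \Phi\ }X_4,$$
both composites of consecutive maps are therefore low equivalences. Hence so are all three maps.

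The flow is a homotopy from the inclusion $X_3\subset X$ to the composite $X_3\to X_4\subset X$. It follows that $X_4\subset X$ is a low equivalence.

Now put
$$F'=B_{\varepsilon'}\cap h_\tau^{-1}(\eta),\qquad F=B_\varepsilon\cap h_\tau^{-1}(\eta).$$
For small $\eta$ both are smooth. The first is the closed Milnor fibre of $h_\tau$. By Step 1, the second is diffeomorphic to the closed Milnor fibre of $h_0$. By Lemma 7, $F'\subset X_4$ and $F\subset X$ are low equivalences. Hence so is $F'\subset F$.

The function $|z|^2$ is strictly plurisubharmonic on $F$. A small Morse perturbation of it has all indices at most $d=n-1$ [AF]. So Lemma 8 applies, and it proves (1).

### Step 4. Equality excludes other critical values

Assume $\chi(h_0)=\chi(h_\tau)$. Then $F'\subset F$ is a homotopy equivalence by Lemma 8.

Write $T_r=B_\varepsilon\cap\{|h_\tau|\le r\}$. We may take $\eta$ so small that $h_\tau|_{B_\varepsilon}$ has no critical value with $0<|v|\le\eta$. Let $\nu$ be the sum of the Milnor numbers of the critical points in $T_\delta\setminus T_\eta$.

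Join $\eta$ to their critical values by paths in the annulus that meet only at $\eta$. Picard–Lefschetz theory gives $H_n(T_\delta,T_\eta)\cong\mathbb Z^\nu$, generated by thimbles with boundary in $F$. So the boundary map factors as
$$H_n(T_\delta,T_\eta)\longrightarrow H_{n-1}(F)\longrightarrow H_{n-1}(T_\eta).$$
The composite is injective, because $T_\delta$ is contractible. The second arrow is zero, because $H_{n-1}(F)=H_{n-1}(F')$ and $F'$ lies in the contractible Milnor tube $T_\eta\cap B_{\varepsilon'}$. Hence $\nu=0$.

Consequently the bundle $E=B_\varepsilon\cap\{|h_\tau|=\eta\}$ is isomorphic to the closed Milnor fibration of $h_0$. Its subbundle $E'=E\cap B_{\varepsilon'}$ is the closed Milnor fibration of $h_\tau$.

The inclusion $E'\subset E$ is a homotopy equivalence on fibres, hence a fibre homotopy equivalence by Dold's theorem. If $n\ne3$, choose a monodromy of $E$ that preserves $F'$. Lemma 8 shows that the open Milnor fibrations are isomorphic. The converse implications in (2) are immediate.

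### Step 5. The case $q=0$

Now (2.1) reads $|\partial_tG|\le C|z||\partial_zG|$, which is Teissier's condition (c) [Te]. Thus $|\omega_t|\le C|z||\omega_z|$ on $\Lambda$. In particular $\omega_z\ne0$ on $\Lambda$, and the nonzero fibres of each $h_t$ are smooth in $\Omega$.

We claim that over some neighbourhood of the origin, $\Lambda$ has no point with $G=0$, $z\ne0$ and $\omega_z\in\mathbb C\bar z$. Otherwise the curve selection lemma gives a real analytic arc in $\Lambda$ that consists of such points for $s>0$, with $(t(0),z(0))=0$.

For $s>0$, normalise $\omega_z=\bar z$. For small $s>0$, the point $(t(s),z(s))$ stays in one stratum. So (S2) gives $\omega_t\dot t+\sum\bar z_i\dot z_i=0$. Therefore
$$\Bigl|\frac d{ds}\log|z|^2\Bigr|\le2C|\dot t|,$$
which is incompatible with $z(s)\to0$. This proves the claim.

Choose a compact neighbourhood $\{|t|\le\tau_0,\ |z|\le\varepsilon_0\}$ on which the claim holds. By compactness, for each $\varepsilon_1\in(0,\varepsilon_0)$ there is $\delta>0$ such that the fibres $h_t^{-1}(v)$, for $|t|\le\tau_0$ and $0<|v|\le\delta$, are transverse to all spheres with radii in $[\varepsilon_1,\varepsilon_0]$. This says that $\varepsilon_0$ is a uniform stable radius. Ehresmann's theorem gives the isomorphism of the Milnor fibrations. ∎

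## 5. Proofs of Theorems 1 and 2

We use a toric modification, as in [O2]. Choose a regular fan with support $\mathbb R^n_+$ that refines the normal fans of all $\Gamma_j$ and $P_j$. Let $\pi:Y\to\mathbb C^n$ be the associated proper modification. The vector fields $\vartheta_i=z_i\partial_{z_i}$ extend holomorphically to $Y$.

For $w\in\mathbb N^n$ and $a\in(\mathbb C^*)^n$, let
$$y=y(w,a)=\lim_{s\to0}(s^{w_1}a_1,\dots,s^{w_n}a_n)\in Y .$$
Every point of $Y$ has this form. The point $y$ lies in the orbit of the cone $\sigma$ whose relative interior contains $w$. The $i$th coordinate of $\pi(y)$ is $a_i$ if $w_i=0$, and is $0$ otherwise. We only consider points with $\pi(y)$ small.

Let $Q$ be one of the polyhedra $\Gamma_j,P_j$, and let $v$ be a vertex of $Q^w$. For every lattice point $\alpha\in Q$, the linear form $\alpha-v$ is nonnegative on $\sigma$. So $z^{\alpha-v}$ is holomorphic near $y$.

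A germ $u$ supported in $Q$ is a finite combination of such monomials $z^\alpha$ with holomorphic coefficients. Thus $\tilde u=z^{-v}u$ is holomorphic near $y$. The same holds with holomorphic parameters. Taking limits gives
$$\tilde u(y)=a^{-v}\,u|_{Q^w}(a),$$
and, if this value is zero,
$$\vartheta_i\tilde u(y)=a^{-v}\,\vartheta_i(u|_{Q^w})(a).$$
So for germs $u_j$ supported in such polyhedra $Q_j$, transversality of the $u_j|_{Q_j^w}$ at $a$ is equivalent to:

$(*_y)$ The vectors $(\vartheta_i\tilde u_j(y))_{1\le i\le n}$, for those $j$ with $\tilde u_j(y)=0$, are linearly independent.

This condition fails on a closed analytic set, also in the presence of parameters. For a non-degenerate tuple with polyhedra $\Gamma$, it holds along $\pi^{-1}(0)$, and hence over a neighbourhood of $0$. This gives (a2) with $P=\Gamma$, so such a tuple is $\Gamma$-admissible.

**Lemma 9.** *Suppose the $u_j$ depend holomorphically on parameters, remain supported in $Q_j$, and satisfy $(*_y)$ when the parameters are zero. Let $\partial$ be the derivative with respect to one parameter. Then there are holomorphic functions $\xi_i,\lambda_j$ near $(y,0)$ with*
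$$\Bigl(\partial+\sum_i\xi_i\vartheta_i\Bigr)u_j=\lambda_ju_j\quad\text{for all }j.$$

*Proof.* By $(*_y)$, the linear equations $\partial\tilde u_j+\sum_i\xi_i\vartheta_i\tilde u_j=0$, for those $j$ with $\tilde u_j(y)=0$, have a holomorphic solution $\xi$. The other $\tilde u_j$ are units, and $\vartheta_iz^v=v_iz^v$. ∎

### Proof of Theorem 2

Introduce a variable $c_{j\alpha}$ for each vertex $\alpha$ of each $P_j$, and put
$$u_j=f_{j,t}(z)+\sum_\alpha c_{j\alpha}z^\alpha,\qquad G=\prod_ju_j^{m_j}.$$
Then $h_t=f_t^m$. We verify the hypotheses of Theorem 4.

*Condition (T).* Suppose (a2) holds at $p$. At every $y\in\pi^{-1}(p)$, Lemma 9 applies with $Q_j=P_j$ and $\partial=\partial/\partial c_{l\alpha}$. It gives
$$\partial G=\Bigl(\sum_j m_j\lambda_j\Bigr)G-\sum_i\xi_i\vartheta_iG .$$
This proves (T) near $y$. Since $\pi$ is proper and surjective, (T) holds near $(0,p,0)$.

If (a1) holds at $p$, solve the same linear equations near $p$ itself, with $u_j$ in place of $\tilde u_j$ and $\partial_{z_i}$ in place of $\vartheta_i$. Again (T) follows.

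*Condition (E).* By properness, it suffices to prove (E) near each $y=y(w,a)\in\pi^{-1}(0)$, for $t$ and $c$ small. Here $w>0$. Let
$$J=\{j:\Gamma_j^w\subset P_j^{\rm cpt}\}.$$
By (b) and Lemma 9, there is a vector field $\mathcal V=\partial_t+\sum\xi_i\vartheta_i$ with $\mathcal Vf_{j,t}=\lambda_jf_{j,t}$ for $j\in J$. Put $\lambda_j=0$ for $j\notin J$.

Choose vertices $\gamma_j$ of $\Gamma_j^w$ and $\beta_j$ of $P_j^w$. Near $y$ we have $\mathcal Vf_{j,t}=z^{\gamma_j}O(1)$, and $z^\alpha=z^{\beta_j}O(1)$ for each vertex $\alpha$ of $P_j$. Therefore
$$\mathcal Vu_j=\lambda_ju_j+z^{\beta_j}\zeta_j,\qquad
\zeta_j=\begin{cases}O(|c|),&j\in J,\\ O(|c|+|z^{\gamma_j-\beta_j}|),&j\notin J.\end{cases}$$

We claim that for $j\notin J$, the function $z^{\gamma_j-\beta_j}$ vanishes on $\pi^{-1}(0)$ near $y$. A nearby point of $\pi^{-1}(0)$ lies in the orbit of a face of $\sigma$ whose relative interior contains an integral weight $w'>0$. We have $\Gamma_j^w\subset\Gamma_j^{w'}$ and $P_j^w\subset P_j^{w'}$.

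If the monomial is nonzero on that orbit, then $\langle w',\gamma_j\rangle=\langle w',\beta_j\rangle$. So $w'$ has the same minimum on $\Gamma_j$ as on $P_j$. It follows that
$$\Gamma_j^w\subset\Gamma_j^{w'}\subset P_j^{w'}\subset P_j^{\rm cpt},$$
contrary to $j\notin J$. This proves the claim.

By the Nullstellensatz, a power of $z^{\gamma_j-\beta_j}$ lies in $(z_1,\dots,z_n)\mathcal O_{Y,y}$ for $j\notin J$. So for some $\ell$, we have $\zeta_j=O(|c|+|z|^{1/\ell})$ for all $j$. Finally,
$$\mathcal VG=\Bigl(\sum_jm_j\lambda_j\Bigr)G+\sum_j\zeta_j\frac{\partial G}{\partial c_{j\beta_j}},$$
which gives (E). Theorem 4 now proves the first assertion.

If $f_0$ is non-degenerate with polyhedra $\Gamma$, take instead $G=f_t^m$ and $q=0$. Lemma 9 applies to all $j$ at every $y\in\pi^{-1}(0)$ and gives (E). Condition (T) is empty. The last assertion of Theorem 4 applies. ∎

### Proof of Theorem 1

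Put $f_t=(1-t)f+tg$ for $t\in\mathbb C$. Consider the pairs $(y,t)\in\pi^{-1}(0)\times\mathbb C$ at which $(*_y)$ fails for $f_t$, with $Q_j=\Gamma_j$. They form a closed analytic set. Its projection $Z\subset\mathbb C$ is analytic and does not contain $1$, so it is closed and discrete.

Every vertex of $\Gamma_j$ equals $\Gamma_j^w$ for some $w>0$, and the zero function is nowhere transverse. So for $t\notin Z$, the tuple $f_t$ has Newton polyhedra $\Gamma$ and is non-degenerate.

By the second assertion of Theorem 2, the isomorphism class of the Milnor fibration of $f_t^m$ is locally constant on the connected set $\mathbb C\setminus Z$. It is therefore that of $g^m$.

In case (3) we have $0\notin Z$, which proves (3). In general, apply the first assertion of Theorem 2 with a small $t\notin Z$. This gives (1) and (2). ∎

## 6. Proofs of the corollaries

*Proof of Corollary 3.* We first show that every INNC $f$ satisfies
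$$(-1)^{n-1}\chi(f^m)=\sum_{1\le|K|\le n}\Bigl(\sum_{j\in K}m_j\Bigr)\bigl(\mu_K(f)+(-1)^{n-|K|}\bigr).\tag{6.1}$$

The function $G=\prod(f_j+c_j)^{m_j}$ satisfies (E) and (T), by §5 with $P_j=\mathbb R^n_+$. Take $\varepsilon$ small, and then $c$ small and generic. The hypersurfaces $Z_j=B_\varepsilon\cap\{f_j+c_j=0\}$ are smooth and cross normally, and all their intersections are transverse to $S_\varepsilon$.

By Step 1, the nearby fibre of $G_b$, for $b=(0,c)$, is the closed Milnor fibre of $f^m$. The normal crossing computation of A'Campo [AC] gives
$$\chi(f^m)=\sum_jm_j\,\chi\Bigl(Z_j\setminus\bigcup_{l\ne j}Z_l\Bigr).$$
The intersection $\bigcap_{j\in K}Z_j$ is empty for $|K|>n$. Otherwise it is the Milnor fibre of the corresponding complete intersection, with Euler characteristic $1+(-1)^{n-|K|}\mu_K(f)$ [Lo]. Inclusion–exclusion gives (6.1).

Let $f_t$ be a holomorphic family of tuples with $f_0=f$. The locus where transversality fails is analytic, and its fibre over $t=0$ is at most the origin. So $f_t$ is an INNC for small $t$. Also $\mu_K(f_t)\le\mu_K(f)$, by upper semicontinuity of the Milnor number [Lo].

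By (6.1), $\chi(f_t^m)=\chi(f^m)$ if and only if all the $\mu_K$ agree. Theorem 2, with $\Gamma_j=\Gamma_+(z_1+\dots+z_n)$ and $P_j=\mathbb R^n_+$, proves the first case.

In the second case take $f_t=(1-t)f+tg$ with $t\notin Z$ small. Apply Theorem 1(3) and (6.1) to all subtuples of $f_t$ and $g$. Induction on $|K|$ gives $\mu_K(f_t)=\mu_K(g)$. Since $f_t^m$ and $g^m$ have isomorphic Milnor fibrations, the second case follows from the first. ∎

*Proof of Corollary 5.* Put $G=H(\Psi_t(z)+c)$. Transversality implies $h_0\not\equiv0$. Since $\partial_t\Psi_t=O(|z|)$, we have $|\partial_tG|\le C|z||\partial_cG|$, which gives (E).

If (T) failed at $p$, some limit of $dH/|dH|$ at $\Psi_0(p)$ would annihilate the image of $d\Psi_0(p)$. By Thom's condition it would also annihilate the tangent space of the stratum through $\Psi_0(p)$. This contradicts transversality. So Theorem 4 applies. ∎

## 7. Examples and sharpness

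Let $a_t=x_1^5+tx_1x_2^6+x_2^7x_3+x_3^{15}$ be the Briançon–Speder family [BS]. It is weighted homogeneous with weights $(3,2,1)$, and it has constant finite Milnor number for small $t$.

**A product whose Newton boundary changes.** On $\mathbb C^5$ take
$$f_t=\bigl(a_t+y_1^5+y_1^2y_2^2+y_2^5,\ y_1,\ y_2\bigr).$$
This is an INNC, and all $\mu_K$ are constant by the Thom–Sebastiani formula. By Corollary 3, the Milnor fibration of $f_t^m$ is constant for small $t$. The Newton boundary changes at $t=0$, so [EO] does not apply.

**An example that is not an INNC.** Let $e$ be a generic linear combination of $x_1^2,x_2^3,x_3^6$, and put $h_t=a_t(x)+y\,e(x)$ on $\mathbb C^4$. Take $k=1$, $\Gamma=\Gamma_+(h_1)$ and $P=\Gamma_+(e)$.

By Bertini's theorem, $(e,a_0)$ is an isolated complete intersection. So $h_0$ is singular exactly along the $y$-axis, where (a2) holds. Condition (b) is empty.

Projecting $\{h_t=1\}$ to $x$-space gives $\chi(h_t)=\chi\{e=0,\ a_t=1\}$. This depends only on the weights and degrees [GH]. By Theorem 2 the Milnor fibration is constant for small $t$, although the Newton boundary changes.

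**Neither (a) nor (b) can be dropped.** Work on $\mathbb C^4$ with coordinates $x,y,u,v$, and take $k=m_1=1$.

- Let $g=x^2+y^2+u^2+v^2$, $f=x^2+y^2$ and $P=\mathbb R^4_+$. Then (b) holds, but $F(g)\simeq S^3$ and $F(f)\simeq S^1$.
- Let $g=x^2+y^2$, $f=u(x^2+y^2)+v(x^2-y^2)$ and $P=\Gamma_+(g)$. Then (a1) holds off $\{x=y=0\}$, and (a2) holds at the nonzero points of that plane. Here $F(g)\simeq S^1$. The set $\{f=1\}$ is an affine line bundle over $\mathbb C^2\setminus0$, so $F(f)\simeq S^3$.

In both cases $\chi(f)=\chi(g)=0$, and the fibres are not homotopy equivalent.

**The conclusion cannot be strengthened to topological equivalence.** Let $A=x^3+y^3$, $B_0=x^3-y^3$ and $B_1=x^3+x^2y-y^3$. These cubics are squarefree, and $A$ is coprime to each $B_i$. So the two germs $uA+vB_i$ are non-degenerate with the same Newton polyhedron, and they have isomorphic Milnor fibrations.

Blowing up $\{x=y=0\}$ normalises their zero sets away from the origin. Hence the number of local branches at $(0,0,u,v)\neq0$ is the number of distinct roots of $uA+vB_i$ in $\mathbb P^1$. For $i=0$ this number is always $1$ or $3$. For $i=1$ it is $2$ along $u=v$. The number of local branches is a topological invariant, so the two hypersurface germs are not homeomorphic.
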